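\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\opt}{\mathbf{OPT}}
\newcommand{\alg}{\mathbf{ALG}}
\DeclareMathOperator{\rank}{Rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Short Proofs for the Sparsification of Stochastic Packing Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stochastic packing problem every element is active independently with probability $p$, and a sparsifier must choose a small set of elements to query before it learns which are active. Dughmi, Kalayci and Patel gave sparsifiers of degree $O(1/p)$ for additive objectives over a matroid, over the matchings of a graph, and over an intersection of $k$ matroids. We give short, self-contained proofs of all three theorems. First, the ratio $1-\eps$ for a matroid follows from a single basis extension per round. Second, for weighted matching we obtain the ratio $(1-O(\eps))/(2-\alpha)$ from any $\alpha$-balanced contention resolution scheme, using one variance computation and Vizing's theorem. This implies their guarantee, and a trivial scheme already improves their ratio of $0.536$ to nearly $0.6$. Third, the ratio $(1-\eps)/(k+\frac1{k+1})$ for $k$ matroids follows from one run of the greedy algorithm with rescaled weights.
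\end{abstract}

\section{Introduction}

Work on stochastic matching with few queries, beginning with \cite{Blum15}, has shown that a small set of edges fixed in advance can retain much of the value of a random subgraph. Dughmi, Kalayci and Patel \cite{DKP} extended this question to general packing problems. Each element of a weighted set system is active with probability $p$. A \emph{sparsifier} selects a set $Q$ without seeing the active elements, and earns the weight of the best feasible set of active elements of $Q$. Its \emph{approximation ratio} compares this with what querying everything would earn. Its \emph{degree} is the expected size of $Q$ in units of a largest feasible set.

The core of \cite{DKP} consists of three theorems, each designated the main result of its section. They show that degree $O(1/p)$ suffices to improve on the guarantees known from contention resolution for matroids, matchings and matroid intersections. We reprove all three at full strength. We do not revisit the generic sparsifier of \cite{DKP}, whose analysis is already brief, or the results there on submodular objectives.

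\subsection*{Results and Techniques}

Table~\ref{tab:results} lists the guarantees. Apart from elementary probability and matroid theory, the only outside result needed for them is Vizing's theorem.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c|c||c|}
\hline
\textbf{Constraint} & \textbf{In \cite{DKP}} & \textbf{Ratio} & \textbf{Degree} & \textbf{Here}\\
\hline\hline
Matroid & Thm.~5.1 & $1-\eps$ & $\frac1p\log\frac1\eps$ & Thm.~\ref{thm:matroid}\\
\hline
Matching & Thm.~6.1 & $(1-O(\eps))\max\{\frac12,\frac{1+\alpha\eu^2}{1+\eu^2}\}$ & $O(\frac1{\eps^8p})$ & Cor.~\ref{cor:matching}\\
\hline
$k$ matroids & Thm.~7.1 & $(1-\eps)/(k+\frac1{k+1})$ & $O(\frac1{\eps p}\log\frac1\eps)$ & Thm.~\ref{thm:intersection}\\
\hline
\end{tabular}
\caption{The three theorems, numbered as in the November 2022 arXiv version of \cite{DKP}. Here $\alpha$ is the balance ratio of a contention resolution scheme for the matching polytope.}
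\label{tab:results}
\end{table}

For a matroid, the sparsifier repeatedly removes a maximum-weight independent set. One would like to say that each round recovers a $p$ fraction of the missing rank. This argument is considered and rejected in \cite{DKP}, because the removed sets can have much smaller rank than the matroid. It is replaced there by an induction over nested systems of spanning sets in randomly contracted matroids. We observe that the direct argument works once the missing rank is measured against the \emph{active} set. The next removed set, together with the active elements already found, spans the active set in every outcome.

For matching, the proof in \cite{DKP} splits edges to make $p$ small, builds three matchings, and rests on a long analysis of a rescaled fractional matching under conditioning. We instead draw an independent sample of the frequently used edges, and match the vertices that it leaves isolated through the rarely used edges. We sample each rarely used edge in inverse proportion to the probability that both its ends are isolated. The covariances of the isolation events have a closed form, so Chebyshev's inequality controls the degrees, and an edge colouring supplies the matching. The argument works for every $p$.

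For $k$ matroids, the proof in \cite{DKP} constructs randomized exchange maps and follows each element through exchanges between all pairs of sampled solutions. We sample elements independently and run the greedy algorithm once.

\subsection*{Additional Discussion of Related Work}

The matroid sparsifier analyzed here is that of \cite{DKP}, and so is the standard passage from ranks to weights. Goemans and Vondr\'ak \cite{GV} treated the covering version of the problem, with a degree that depends on the rank. Geometric decay of the missing rank is familiar from Karger's work on sampling from matroids with many disjoint bases \cite{Karger}.

The division into crucial and non-crucial elements comes from \cite{BFHR}. From \cite{DKP} we take the idea of adding non-crucial edges at vertices untouched by a contention resolution sample. Rescaling non-crucial edges by the availability of their ends is used in \cite{BDH,DS}. The closest work on matching is that of Derakhshan and Saneian \cite{DS}. They derive the ratio $1/(2-\alpha)$ from an $\alpha$-approximate \emph{variance-bounding} matching algorithm, and reach $0.68$ by applying the Efron--Stein inequality to an online matching algorithm. Our proof has the same outline and gives a smaller constant. It is shorter because isolated vertices provide the variance bound directly, whatever contention resolution scheme is used, and because no fractional matching has to be built and rounded. The ratio $1-\eps$ is known for weighted graphs with degree exponential in $1/p$ \cite{BD}, and Behnezhad \cite{Beh} recently obtained it for unweighted graphs with degree $O_\eps(1/p)$.

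Our charging argument for $k$ matroids adapts the greedy analyses behind the $(k+1)$-approximations of Chawla et al.\ \cite{CHMS} and Yan \cite{Yan}. The final balancing of two lower bounds is as in \cite{DKP}.

\section{Preliminaries}

Logarithms are natural, graphs are simple, and $w(S)=\sum_{e\in S}w_e$. A \emph{product set} with marginals $y$ contains each element $e$ independently with probability $y_e$. By discarding elements with independent coins, we can \emph{thin} it to a product set with any marginals $z\le y$.

\subsection{Matroid Theory}

Consider a matroid on $E$ with weights $w\ge0$. For $\theta\ge0$ let $E_\theta=\{e:w_e>\theta\}$, so that $w(S)=\int_0^\infty|S\cap E_\theta|\,d\theta$. If $I$ is a maximum-weight independent subset of $S$, then
\begin{equation}\label{eq:threshold}
I\cap E_\theta\text{ spans }S\cap E_\theta\text{ for every }\theta\ge 0,
\qquad\text{and so}\qquad
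w(I)=\int_0^\infty\rank(S\cap E_\theta)\,d\theta .
\end{equation}
Indeed, an unspanned element of $S\cap E_\theta$ could be added to $I$ or exchanged for an element of weight at most $\theta$.

\subsection{Contention Resolution and Edge Colouring}

For a downward-closed family $\I$ of feasible sets, $P_\I$ denotes the convex hull of their indicator vectors. An \emph{$\alpha$-balanced contention resolution scheme} (CRS) \cite{CVZ} takes any $x\in P_\I$ and a product set $X$ with marginals $x$. It returns a feasible subset of $X$ that contains each $e$ with probability at least $\alpha x_e$.

Matchings have a well-known $\frac13$-balanced CRS. Order the edges at random, and keep an edge of $X$ if it precedes all adjacent edges of $X$. Given $e\in X$, the number $L$ of such edges has mean at most $2$, so $e$ is kept with probability $\Ex[\frac1{1+L}]\ge\frac13$ by Jensen's inequality.

\begin{theorem}[Vizing \cite{Vizing}]
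The edges of a simple graph of maximum degree $\Delta$ can be partitioned into at most $\Delta+1$ matchings.
\end{theorem}

\section{Problem Definition}

An instance consists of a finite set $E$, a downward-closed family $\I\subseteq2^E$, weights $w\ge0$, and a probability $p\in(0,1]$. The active set $R$ is a product set with all marginals $p$. Write $g(S)$ for the largest weight of a feasible subset of $S$, and $r$ for the largest size of a feasible set. A sparsifier outputs a set $Q$ that is independent of $R$. We put
\[
\opt=\Ex[g(R)],\qquad \alg=\Ex[g(Q\cap R)].
\]
The sparsifier is \emph{$\beta$-approximate} if $\alg\ge\beta\,\opt$, and has \emph{degree} $d$ if $\Ex|Q|\le dr$.

Fix a rule that selects an optimal feasible subset of each set. The \emph{stochastic optimum oracle} applies this rule to a fresh copy of $R$. Let $q_e$ be the probability that its output contains $e$. Then
\[
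q\in P_\I,\qquad q_e\le p,\qquad \sum_eq_e\le r,\qquad \opt=\sum_ew_eq_e .
\]

\section{Greedy Sparsification of a Matroid}

In this section $(E,\I)$ is a matroid. Algorithm~\ref{alg:matroid} is the sparsifier of \cite{DKP}.

\begin{algorithm}[H]
\caption{Greedy sparsifier with $\tau$ rounds}\label{alg:matroid}
\begin{algorithmic}
\State $Q_0\gets\emptyset$
\For{$t=1,\dots,\tau$}
\State Let $I_t$ be a maximum-weight independent subset of $E\setminus Q_{t-1}$, and set $Q_t\gets Q_{t-1}\cup I_t$.
\EndFor
\State \textbf{Output:} $Q=Q_\tau$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:matroid}
Algorithm~\ref{alg:matroid} has degree $\tau$ and is $(1-(1-p)^\tau)$-approximate. Hence, for every $\eps\in(0,1)$, it gives a polynomial-time $(1-\eps)$-approximate sparsifier of degree $\frac1p\log\frac1\eps$.
\end{theorem}

\begin{proof}
The degree bound is clear. Fix $\theta\ge0$, and for this paragraph and the next intersect every set with $E_\theta$. By \eqref{eq:threshold}, $I_t$ spans $E\setminus Q_{t-1}$. Let
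\[
A_t=Q_t\cap R,\qquad d_t=\rank(R)-\rank(A_t).
\]

Looking only at $A_{t-1}$, choose $J\subseteq I_t$ that extends a basis of $A_{t-1}$ to a basis of $A_{t-1}\cup I_t$. Every active element lies in $A_{t-1}$ or in $E\setminus Q_{t-1}$, so this basis spans $R$. Therefore $|J|\ge d_{t-1}$ in every outcome. The active elements of $J$ lie in $A_t$, so $d_t\le d_{t-1}-|J\cap R|$. Since $J$ is disjoint from $Q_{t-1}$, each of its elements is active with probability $p$ given $A_{t-1}$. Thus
\[
\Ex[d_t]\le\Ex[d_{t-1}]-p\,\Ex|J|\le(1-p)\,\Ex[d_{t-1}],
\]
and $\Ex[d_\tau]\le(1-p)^\tau\,\Ex[\rank(R)]$.

Integrating over $\theta$ with \eqref{eq:threshold} gives $\opt-\alg\le(1-p)^\tau\opt$. For the last claim, write $\frac1p\log\frac1\eps=\tau+\phi$ with $\tau$ an integer and $0\le\phi<1$. Run $\tau$ rounds, and one more with probability $\phi$. The relative loss is at most $(1-p)^\tau(1-\phi p)\le\eu^{-p(\tau+\phi)}=\eps$. Each round is a greedy computation, and we may stop as soon as a round adds nothing.
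\end{proof}

\section{Sparsification by Independent Sampling}

The other two theorems use a common sparsifier, which makes sense for any set system.

\begin{algorithm}[H]
\caption{Sampling sparsifier with parameters $\eps,\delta\in(0,1)$}\label{alg:sample}
\begin{algorithmic}
\State $T\gets\lceil\frac1{\delta p}\log\frac1\eps\rceil$ and $Q\gets\emptyset$
\For{all $e\in E$}
\State Draw $T$ fresh samples from the oracle, and add $e$ to $Q$ if one of them contains $e$.
\EndFor
\State \textbf{Output:} $Q$
\end{algorithmic}
\end{algorithm}

Since $\Pr[e\in Q]\le Tq_e$, the degree is at most $T$. The algorithm runs in polynomial time whenever the oracle does, as it does for matching. (If $T\ge|E|$, one can simply output $E$.)

The set $Y=Q\cap R$ is a product set, and we denote its marginals by $y$. Call $e$ \emph{crucial} if $q_e\ge\delta p$. Let $C$ be the set of crucial elements and $N=E\setminus C$. Define
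\[
x=(1-\eps)q\in P_\I,\qquad W_C=\sum_{e\in C}w_ex_e,\qquad W_N=\sum_{e\in N}w_ex_e,
\]
so that $W_C+W_N=(1-\eps)\opt$.

\begin{lemma}\label{lem:sample}
We have $y_e\ge x_e$ for $e\in C$, and $y_e\ge x_e/\delta$ for $e\in N$. Moreover, $\alg\ge W_C$.
\end{lemma}

\begin{proof}
We have $\Pr[e\in Q]=h(q_e)$, where $h(s)=1-(1-s)^T$ is increasing and concave, $h(0)=0$, and $h(\delta p)\ge1-\eps$. Hence $\Pr[e\in Q]\ge(1-\eps)\min\{1,\frac{q_e}{\delta p}\}$. Multiplying by $p$ and using $q_e\le p$ gives the bounds on $y_e$. The optimal subset of $R$, intersected with $Q$, is feasible and contains each crucial $e$ with probability at least $(1-\eps)q_e=x_e$. So $\alg\ge W_C$.
\end{proof}

\section{Stochastic Weighted Matching}

Now $E$ is the edge set of a graph $G$, and $\I$ is its family of matchings.

\begin{theorem}\label{thm:matching}
Suppose that the matching polytope of $G$ admits an $\alpha$-balanced CRS, and let $0<\eps\le\frac17$. Algorithm~\ref{alg:sample} with $\delta=\eps^7$ is a polynomial-time $\frac{1-7\eps}{2-\alpha}$-approximate sparsifier of degree $O(\frac1{\eps^7p}\log\frac1\eps)$.
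\end{theorem}

Taking $\alpha=\frac13$ and $\eps=\frac1{70}$ gives the ratio $0.54$ with degree $O(1/p)$, which already exceeds $0.536$. The $0.474$-balanced CRS of \cite{MMG}, on which the figure $0.536$ in \cite{DKP} relies, gives $0.655$ for small $\eps$. The general statement of \cite{DKP} also follows.

\begin{corollary}\label{cor:matching}
The same sparsifier has degree $O(\frac1{\eps^8p})$ and ratio at least $(1-7\eps)\max\{\frac12,\frac{1+\alpha\eu^2}{1+\eu^2}\}$.
\end{corollary}

Using Lemma~\ref{lem:sample}, thin $Y\cap C$ to a product set $X$ with marginals $x_e$. Let $U$ be the set of vertices that meet no edge of $X$. The next lemma recovers almost all of the non-crucial weight inside $U$.

\begin{lemma}\label{lem:isolated}
There is a random matching in $Y\cap N$, with all its endpoints in $U$, whose expected weight is at least $(1-6\eps)W_N$.
\end{lemma}

\begin{proof}
Let $a_u=\Pr[u\in U]$. The $x$-values at a vertex sum to at most $1-\eps$, so
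\begin{equation}\label{eq:avail}
a_u=\prod_{f\in C,\,f\ni u}(1-x_f)\ \ge\ 1-\sum_{f\in C,\,f\ni u}x_f\ \ge\ \eps+\sum_{f\in N,\,f\ni u}x_f .
\end{equation}
Put $K=\eps^{-5}$. For $uv\in N$, define
\[
\rho_{uv}=\frac{Kx_{uv}}{a_ua_v}\ \le\ \frac{Kx_{uv}}{\eps^2}\ =\ \frac{x_{uv}}\delta\ \le\ y_{uv}.
\]
Thin $Y\cap N$ to a product set $Z$ with marginals $\rho$; it is independent of $X$. Let $H$ consist of the edges of $Z$ with both ends in $U$. If $uv\in N$, no crucial edge joins $u$ and $v$, so the events $u\in U$ and $v\in U$ are independent. Hence $\Pr[uv\in H]=Kx_{uv}$.

Fix a vertex $u$. For $uv\in N$, let $B_v$ be the indicator that $uv\in Z$ and $v\in U$. The degree of $u$ in $H$ is at most $D_u=\sum_vB_v$, and \eqref{eq:avail} gives
\[
\Ex[D_u]=\sum_{v:\,uv\in N}\frac{Kx_{uv}}{a_u}\le K .
\]
For $v\ne z$, the variables $B_v$ and $B_z$ are independent unless $vz\in C$. In that case $\Pr[v,z\in U]=a_va_z/(1-x_{vz})$ and $a_z\le1-x_{vz}$, so
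\begin{equation}\label{eq:cov}
\Cov(B_v,B_z)=\rho_{uv}a_v\cdot\rho_{uz}\cdot\frac{a_z}{1-x_{vz}}\cdot x_{vz}\ \le\ \Ex[B_v]\,x_{vz}.
\end{equation}
Since $\sum_zx_{vz}\le1$ and $\Var(B_v)\le\Ex[B_v]$, we get $\Var(D_u)\le2\,\Ex[D_u]\le2K$. By Chebyshev's inequality, $\Pr[D_u>(1+\eps)K]\le2/(\eps^2K)=2\eps^3$.

Call $u$ \emph{overloaded} if $D_u>(1+\eps)K+1$. If $uv\in H$ and $u$ is overloaded, then $uv\in Z$ and $D_u-B_v>(1+\eps)K$. These two events are independent, so
\begin{equation}\label{eq:over}
\Pr[uv\in H\text{ and }u\text{ is overloaded}]\le\rho_{uv}\cdot2\eps^3\le2\eps Kx_{uv}.
\end{equation}
Delete from $H$ all edges at overloaded vertices. What remains has expected weight at least $(1-4\eps)KW_N$. By Vizing's theorem it splits into at most $(1+\eps)K+2\le(1+2\eps)K$ matchings. The heaviest has expected weight at least $\frac{1-4\eps}{1+2\eps}W_N\ge(1-6\eps)W_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
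The marginals of $X$ lie in $P_\I$, so the CRS selects a matching in $X$ of expected weight at least $\alpha W_C$. It avoids $U$, and can therefore be joined with the matching of Lemma~\ref{lem:isolated}. Thus
\[
\alg\ge\alpha W_C+(1-6\eps)W_N .
\]
Adding $(1-\alpha)\alg\ge(1-\alpha)W_C$ from Lemma~\ref{lem:sample} gives
\[
(2-\alpha)\alg\ge(1-6\eps)(W_C+W_N)\ge(1-7\eps)\opt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
If $G$ has no two adjacent edges, then every edge of positive weight has $q_e=p$ and is crucial, so $\alg\ge W_C=(1-\eps)\opt$. Otherwise, putting marginals $\frac12$ on two adjacent edges shows that $\alpha\le\frac34$. We may also assume $\alpha\ge\frac13$, since such a CRS always exists. Then $\frac1{2-\alpha}\ge\frac35$, and
\begin{equation}\label{eq:gap}
\frac1{2-\alpha}-\frac{1+\alpha\eu^2}{1+\eu^2}
=(1-\alpha)\Big(\frac{\eu^2}{1+\eu^2}-\frac1{2-\alpha}\Big)\ge\frac14\,(0.88-0.8)=\frac1{50}.\qedhere
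\end{equation}
\end{proof}

\begin{remark}
The same proof covers the particular sparsifier used in \cite{DKP}. That sparsifier outputs $Q'\cup Q''$, where $Q'$ is a product set with marginals $q_e/p$, and $Q''$ is an independent union of oracle samples. Suppose there are at least $T$ samples. Take $X$ from $Q'\cap R\cap C$ and $Z$ from $Q''\cap R\cap N$. The bounds of Lemma~\ref{lem:sample} use only marginals, so they hold for $Q''$.

Independence within $Z$ was used only for the upper bounds in \eqref{eq:cov} and \eqref{eq:over}, and for discarding the other covariances. For all of these it suffices that conditioning on $uv\in Z$ does not raise the probability of any increasing event about the other edges of $Z$ at $u$. To see this, condition on $uv\notin Q''$ by redrawing each sample that contains $uv$ until it does not. A replaced sample is a matching and had no other edge at $u$, so the set of other edges at $u$ can only grow. Conditioning on $uv\in Q''$ therefore cannot make an increasing event more likely, and the activation and thinning coins of $uv$ are independent of everything else.

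Finally, by \eqref{eq:gap}, the fixed value $\eps=\frac1{350}$ already gives the ratio $\max\{\frac12,\frac{1+\alpha\eu^2}{1+\eu^2}\}$ when $G$ has two adjacent edges. The corresponding $T$ is $O(1/p)$, which the number of samples in \cite{DKP} exceeds once the accuracy parameter there is below an absolute constant. When $G$ has no adjacent edges, $Q'$ contains every edge of positive weight.
\end{remark}

\section{Intersections of $k$ Matroids}

Finally, let $\I$ be the family of common independent sets of $k$ matroids on $E$. Applying the next theorem with $\eps/2$ in place of $\eps$ gives the last row of Table~\ref{tab:results}.

\begin{theorem}\label{thm:intersection}
Let $0<\eps\le\frac12$. Algorithm~\ref{alg:sample} with $\delta=\eps$ is a $\frac{1-2\eps}{k+1/(k+1)}$-approximate sparsifier of degree $\lceil\frac1{\eps p}\log\frac1\eps\rceil$.
\end{theorem}

\begin{proof}
Let $c_e=1$ for $e\in C$ and $c_e=\eps$ for $e\in N$, so that $x_e\le c_ey_e$ by Lemma~\ref{lem:sample}. Set $\tilde w_e=w_e/(k+c_e)$. Starting from $S=\emptyset$, scan all of $E$ in non-increasing order of $\tilde w$. Call $e$ \emph{blocked} if $S\cup\{e\}$ is infeasible at its turn, and add $e$ to $S$ if it is not blocked and lies in $Y$. From now on $S$ is the final set and $B$ is the set of blocked elements. Whether $e$ is blocked depends only on earlier elements, so
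\begin{equation}\label{eq:free}
x_e\Pr[e\notin B]\le c_ey_e\Pr[e\notin B]=c_e\Pr[e\in S].
\end{equation}

Let $O$ be feasible and let $P$ be a prefix of the scan. Each element of $B\cap P$ is spanned by $S\cap P$ in one of the $k$ matroids, and each of these spans contains at most $|S\cap P|$ elements of $O$. So $|O\cap B\cap P|\le k|S\cap P|$. Integrating over the prefixes $\{e:\tilde w_e>\theta\}$ gives $\tilde w(O\cap B)\le k\,\tilde w(S)$. Since $x$ is a convex combination of feasible sets,
\begin{equation}\label{eq:blocked}
\sum_{e\in B}\tilde w_ex_e\le k\,\tilde w(S).
\end{equation}
Take the expectation of \eqref{eq:blocked}, and add \eqref{eq:free} multiplied by $\tilde w_e$ for every $e$. This yields
\[
\frac{W_C}{k+1}+\frac{W_N}{k+\eps}=\sum_e\tilde w_ex_e\le\sum_e(k+c_e)\,\tilde w_e\Pr[e\in S]=\Ex[w(S)]\le\alg .
\]
Now multiply by $k+\eps$ and add $\frac{W_C}{k+1}\le\frac{\alg}{k+1}$ from Lemma~\ref{lem:sample}. We obtain
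\[
(1-\eps)\opt=W_C+W_N\le\Big(k+\frac1{k+1}+\eps\Big)\alg\le(1+\eps)\Big(k+\frac1{k+1}\Big)\alg .
\]
The theorem follows because $\frac{1-\eps}{1+\eps}\ge1-2\eps$.
\end{proof}

\section{Open Questions}

\begin{itemize}
\item Apart from terms of order $\eps$, Theorem~\ref{thm:matching} loses only on crucial edges. Can $X$ be replaced by an equally simple object that gives the ratio $1-\eps$ for weighted graphs with degree $O_\eps(1/p)$, as \cite{Beh} does for unweighted graphs?
\item In Theorem~\ref{thm:intersection}, the term $\frac1{k+1}$ also comes from crucial elements. Removing it would give the ratio $(1-\eps)/k$, which \cite{DKP} conjecture for a greedy sparsifier.
\end{itemize}

\end{document}
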